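\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\dimH}{\mathrm{dim}_\mathrm{H}}
\DeclareMathOperator{\ev}{ev}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sO}{\mathscr{O}}

\allowdisplaybreaks[2]

\begin{document}

\title{Independence of orbits in parametrised families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We follow finitely many points simultaneously in a one-parameter
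  family of interval maps of constant slope, such as the
  $\beta$-transformations or the tent maps. We prove that their orbits
  are jointly equidistributed for almost every parameter, with respect
  to any ergodic measure of positive dimension on a self-similar set
  with the open set condition. For example, any distinct numbers in
  $(0,1]$ are normal and independent in almost every base $\beta$, and
  in almost every base from a translate of the middle-third Cantor
  set. We also prove the analogue in parameter space of Furstenberg's
  intersection conjecture: when the different orbits and the parameter
  itself are confined to fractal sets, the codimensions add.
\end{abstract}

\maketitle

\section{Introduction}

Given a map $T$ and points $x$ and $y$, the shrinking target problem
of Hill and Velani \cite{HillVelani} asks how closely the orbit of $x$
approaches $y$. To make this a metric question, one can vary $x$, or
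one can keep $x$ and vary the map. The model family is that of the
$\beta$-transformations,
\[
T_\beta (x) = \beta x \bmod 1, \qquad \beta > 1.
\]
Following Persson and Schmeling \cite{PerssonSchmeling}, Aspenberg and
Persson \cite{AspenbergPersson} estimated the Hausdorff dimension of
sets such as
\[
\{\, \beta : |T_\beta^n (x) - y| < \beta^{-\alpha n} \text{ i.o.} \,\}
\]
in piecewise expanding families, and found the value $1/(1+\alpha)$
when the slope is constant.

Their lower bound rests on the fact that the orbit of $x$ is
equidistributed for Lebesgue almost every parameter. Theorems of this
kind are due to Schmeling \cite{Schmeling} for
$\beta$-transformations, to Bruin \cite{Bruin} for tent maps, and to
Schnellmann \cite{Schnellmann} for general transversal families. They
have since been refined to invariance principles
\cite{Schnellmann2,ABP} and to a zero--one law for shrinking targets
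\cite{LuWangWu}.

These almost sure results concern one orbit and Lebesgue measure, and
there is a reason for this. A parameter known to precision
$\beta^{-n}$ holds just as much information as $n$ digits of one
typical orbit, so that a parameter interval can be compared with an
interval in phase space. If we follow two orbits, or take the
parameter from a Cantor set, then the orbits should display more
entropy than the parameter has, and such a comparison is not enough.

For a fixed map, the corresponding questions have a long history. Host
\cite{Host} proved that almost every point of an ergodic
$\times 3$-invariant measure of positive entropy is normal in base
$2$. Hochman and Shmerkin \cite{HochmanShmerkin} extended this to
Pisot bases and many fractal measures, and Chow and Yu \cite{ChowYu}
recently solved the shrinking target problem for the doubling map and
the Cantor measure. Furstenberg \cite{Furstenberg} conjectured that
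the codimensions of a $\times 2$-invariant and a $\times 3$-invariant
set add when the sets are intersected, which was proved by Shmerkin
\cite{Shmerkin} and Wu \cite{Wu}. For a varying base, the sequence
$\beta^n \bmod 1$ is known to be equidistributed for almost every
point of a self-similar measure \cite{ACWW,BakerBanaji}. Those proofs
use oscillatory integrals, and do not apply to $\beta \mapsto
T_\beta^n(x)$, which has exponentially many discontinuities.

In this paper we prove the parameter versions of Host's theorem and of
Furstenberg's conjecture, for any number of orbits at once. As far as
we know, the equidistribution is new already for two points and
Lebesgue measure, and for one point and the Cantor measure. The
dimension estimate can be seen as a real and metric relative of the
theorem of Baker and DeMarco \cite{BakerDeMarco}, that two unrelated
points are simultaneously preperiodic for only finitely many quadratic
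polynomials. Our method needs constant slope, and it gives no rate of
equidistribution.

The proof has three parts. First, in the spirit of \cite{Furstenberg},
we attach stationary processes to each parameter, and bound the
dimension of a set of parameters by the entropy that is left when
everything predictable is known. Second, we prove a version of
Hochman's theorem on overlaps \cite{Hochman,Hochman2}. Jordan and
Rapaport \cite{JordanRapaport} extended that theorem to ergodic
measures on the line. We need it in higher dimension and with Jordan
blocks, and we give a direct proof. It borrows the monotonicity of
entropy between scales from Varj\'u \cite{Varju}, the comparison of
smoothed entropy with variance from Kittle and Kogler
\cite{KittleKogler}, and the passage from nearby points to translation
invariance from the drift argument of Benoist and Quint
\cite{BenoistQuint}. Third, we show that an abundance of overlaps
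forces a linear relation between power series, which has to be
rational by an argument of Cantor \cite{Cantor}. Relations with power
series coefficients also appear in the work of Rapaport and Varj\'u
\cite{RapaportVarju}.

\section{Statement of results}

The parameter $\beta$ ranges over an interval $J \subset (1,\infty)$,
and $d \geq 1$ is the number of marked points.

\begin{assumption} \label{ass:maps}
  For each $\beta \in J$, the map $T_\beta$ sends a bounded interval
  $I_\beta$ into itself. There is a finite partition of $I_\beta$ into
  intervals, on each of which
  \[
  T_\beta (x) = \pm (\beta x - k)
  \]
  for some sign and some integer $k$.
\end{assumption}

\begin{assumption} \label{ass:points}
  The marked points $X_1, \ldots, X_d$ are non-zero real polynomials
  with $X_i(\beta) \in I_\beta$ for $\beta \in J$. Their leading
  coefficients are linearly independent over $\Q$.
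\end{assumption}

The main example is that of constant $X_i$. We put $X = (X_1, \ldots,
X_d)$ and
\[
\xi_n (\beta) = \bigl( T_\beta^n (X_1 (\beta)), \ldots, T_\beta^n (X_d
(\beta)) \bigr).
\]

\begin{assumption} \label{ass:set}
  The set $K \subset J$ is the attractor of finitely many contracting
  similarities $\phi_i$, $i \in \mathcal{A}$, which satisfy the open
  set condition. We write $r_i = \phi_i'$.
\end{assumption}

\begin{assumption} \label{ass:measure}
  For each $\beta \in J$, there is exactly one $T_\beta$-invariant
  probability measure $\mu_\beta$ of entropy $\log \beta$. If $d \geq
  2$, then $(T_\beta, \mu_\beta)$ is exact.
\end{assumption}

No transversality condition is assumed.

\begin{definition}
  An \emph{ergodic measure on $K$} is the image $\nu$, under the coding
  map $\mathcal{A}^\mathbb{N} \to K$, of an ergodic shift-invariant
  probability measure $\tilde\nu$. Its dimension $\dim \nu$ is the
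  entropy of $\tilde\nu$ divided by $- \sum_i \tilde\nu [i] \log
  |r_i|$.
\end{definition}

Sets of Hausdorff dimension less than $\dim \nu$ have $\nu$-measure
zero, see for instance \cite{FengHu}. Examples are normalised Lebesgue
measure on an interval, all self-similar measures with the open set
condition, and the translates of all ergodic measures for $x \mapsto
qx \bmod 1$, where $q \geq 2$ is an integer.

\begin{theorem} \label{the:typical}
  Let Assumptions~\ref{ass:maps}--\ref{ass:measure} hold, and let
  $\nu$ be an ergodic measure on $K$ with $\dim \nu > 0$. Then, for
  $\nu$-almost every $\beta$,
  \[
  \frac{1}{N} \sum_{n=0}^{N-1} \delta_{\xi_n (\beta)} \to \mu_\beta
  \times \cdots \times \mu_\beta \qquad \text{weakly, as } N \to
  \infty.
  \]
\end{theorem}

The second theorem is about parameters for which the orbits miss some
targets altogether. Let $O(\beta) \subset \R^d$ be the closure of
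$\{\xi_n(\beta) : n \geq 0\}$, and let $O_i (\beta)$ be the closure of
the orbit of $X_i(\beta)$.

\begin{theorem} \label{the:dimension}
  Let Assumptions~\ref{ass:maps}--\ref{ass:set} hold. Then, for every
  $u \geq 0$,
  \[
  \dimH \{\, \beta \in K : \dimH O(\beta) \leq d - u \,\} \leq \max \{
  0, \dimH K - u \}.
  \]
  The same holds with $\sum_{i=1}^d \dimH O_i (\beta)$ in place of
  $\dimH O(\beta)$.
\end{theorem}

\section{Examples and corollaries}

\subsection{$\boldsymbol{\beta}$-transformations}

Let $T_\beta (x) = \beta x \bmod 1$ on $[0,1]$. Then
Assumption~\ref{ass:measure} holds, and $\mu_\beta$ is the Parry
measure, which is equivalent to Lebesgue measure
\cite{Hofbauer,Rokhlin}. For this family, the arithmetic condition on
the points can be removed from Theorem~\ref{the:typical}.

\begin{corollary} \label{cor:beta}
  Let $x_1, \ldots, x_d \in (0,1]$ be distinct, let $K \subset
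  (1,\infty)$ be as in Assumption~\ref{ass:set}, and let $\nu$ be an
  ergodic measure on $K$ of positive dimension. For $\nu$-almost every
  $\beta$, the sequence $(T_\beta^n (x_1), \ldots, T_\beta^n (x_d))$
  is equidistributed with respect to the product of $d$ Parry
  measures.
\end{corollary}

In particular, in $\nu$-almost every base, all algebraic numbers in
$(0,1]$ are normal, and any finite number of them have statistically
independent expansions. It also follows that the dimension formula of
\cite{AspenbergPersson} survives when the positions of other orbits
are prescribed at the hitting times.

\begin{corollary} \label{cor:targets}
  Let $x_1, \ldots, x_d \in (0,1]$ be distinct, $y_1, \ldots, y_d \in
  (0,1)$, $\alpha, \varepsilon > 0$ and $1 < \beta_0 < \beta_1$. The
  set of $\beta \in [\beta_0, \beta_1]$ such that
  \[
  |T_\beta^n (x_1) - y_1| < \beta^{-\alpha n} \quad \text{and} \quad
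  |T_\beta^n (x_i) - y_i| < \varepsilon, \quad i = 2, \ldots, d,
  \]
  for infinitely many $n$, has Hausdorff dimension $1/(1+\alpha)$.
\end{corollary}

These two corollaries are proved in Section~\ref{sec:corollaries}. The
next one is Theorem~\ref{the:dimension} with $d = 2$, $u = 1$ and $K$
an interval.

\begin{corollary} \label{cor:unlikely}
  Let $x_1, x_2 \in (0,1]$ have irrational ratio. For all $\beta > 1$
  outside a set of Hausdorff dimension zero,
  \[
  \dimH \overline{\{T_\beta^n (x_1) : n \geq 0\}} + \dimH
  \overline{\{T_\beta^n (x_2) : n \geq 0\}} > 1.
  \]
\end{corollary}

Here it is not enough that the points are distinct. The solutions
$\beta \in [4,5]$ of $1/4 = \beta^{-1} + \sum_{j \geq 2} c_j
\beta^{-j}$, with $c_j \in \{0,1\}$, form a set of positive dimension.
For each of them $T_\beta^n (1/2) = 2 T_\beta^n (1/4)$ for all $n$,
and both orbit closures have dimension at most $1/2$.

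\subsection{Negative $\boldsymbol{\beta}$-transformations}

The maps $x \mapsto -\beta x + \lfloor \beta x \rfloor + 1$ of $(0,1]$
satisfy Assumption~\ref{ass:measure} for all $\beta > 1$, by Liao and
Steiner \cite{LiaoSteiner}. Hence both theorems apply to any
rationally independent points of $(0,1]$.

\subsection{Tent maps}

Let $T_\beta (x) = 1 - \beta |x|$ on $[-1,1]$, with $1 < \beta \leq
2$. The absolutely continuous invariant measure is the unique measure
of maximal entropy \cite{Hofbauer2}, and it is exact if $\beta >
\sqrt2$ \cite{Bowen}. Both theorems therefore apply on $(\sqrt2, 2]$.
With $d = 1$ and $X_1 = 1 = T_\beta(0)$, we obtain Bruin's theorem on
fractals.

\begin{corollary}
  Let $K \subset (1,2]$ be as in Assumption~\ref{ass:set}, and let
  $\nu$ be an ergodic measure on $K$ of positive dimension. For
  $\nu$-almost every slope, the turning point of the tent map is
  typical for the absolutely continuous invariant measure.
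\end{corollary}

\section{Coding} \label{sec:coding}

From now on, Assumptions~\ref{ass:maps} and \ref{ass:set} hold, and
$X$ is a vector of real polynomials with $X_i(\beta) \in I_\beta$. A
parameter $\beta \in K$ is always taken together with one of its
codings in $\mathcal{A}^\mathbb{N}$. Constants may depend on $\beta$,
unless something else is said.

\subsection{Digits of the parameter and of the orbits}

For a word $w$, let $\phi_w$ be the corresponding composition and $r_w
= \phi_w'$. We cut the coding of $\beta$ into words $w_0, w_1,
\ldots$, possibly empty, so that $W_n = w_0 \cdots w_{n-1}$ is the
shortest prefix with $|r_{W_n}| \leq \beta^{-n}$. The lengths of the
$w_n$, and the lengths of runs of empty words, are bounded uniformly
on $K$. Put $\rho_n = \beta^n r_{W_n}$ and $b_n = \phi_{W_n} (0)$.
Then $\min_i |r_i| \leq |\rho_n| \leq 1$, and
\begin{equation} \label{eq:rho}
  \rho_{n+1} = \beta r_{w_n} \rho_n, \qquad t_n := \beta^n (\beta -
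  b_n) = \sum_{j=0}^\infty \beta^{-j} \rho_{n+j} \phi_{w_{n+j}} (0).
\end{equation}

Let $s_n \in \{\pm 1\}^d$ record, for each marked point, the product
of the signs of the first $n$ branches used by its orbit. With
coordinatewise products, we have $s_{n+1} \xi_{n+1} = \beta s_n \xi_n
- e_n$ for a bounded sequence $e_n \in \Z^d$. For $|z| > 1$ we define
\[
Y_n (z) = \sum_{j=0}^\infty e_{n+j} z^{-j-1}, \qquad F(z) = X(z) - Y_0
(z).
\]
Thus $\xi_n = s_n Y_n (\beta)$ and $F(\beta) = 0$.

\begin{definition}
  The parameter $\beta$ is \emph{free} if the scalar product $P \cdot
  F$ is not identically zero for any non-zero $P \in \Z[z]^d$.
\end{definition}

Under Assumption~\ref{ass:points} every parameter is free. Indeed, if
$k$ is the largest degree of a product $P_i X_i$, then the coefficient
of $z^k$ in $P \cdot F$ is a non-trivial integer combination of the
leading coefficients of the $X_i$. This is the only use of that
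assumption.

We collect the data in the symbols
\[
a_n = (s_n, e_n), \qquad \eta_n = (w_n, a_n), \qquad \omega_n =
(\eta_n, \rho_n),
\]
and write $\eta_{[m,n)} = (\eta_m, \ldots, \eta_{n-1})$, and so on.
The $\eta_n$ take finitely many values.

Extend $\omega = (\omega_n)$ to negative $n$ by $\omega_n = \omega_0$,
and let $\sigma$ be the shift. A \emph{limit process} of $\beta$ is a
weak accumulation point $\PP$ of $\frac1N \sum_{n<N} \delta_{\sigma^n
  \omega}$. It is a shift-invariant measure on two-sided sequences.
The formulas above define $t_n$, $Y_n$ and $\xi_n$ as continuous
functions of the sequence, and the first relation in \eqref{eq:rho}
holds almost surely. We keep the notation $W_n = w_0 \cdots w_{n-1}$.
By a \emph{component} we mean a typical ergodic component of a limit
process.

\begin{lemma} \label{lem:complexity}
  For sequences in the support of a limit process, if $Y_0(\beta)$ is
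  confined to a cube of side $\beta^{-n}$, then $a_{[0,n)}$ takes at
  most $e^{o(n)}$ values, uniformly in the cube. The same holds for
  each coordinate separately.
\end{lemma}

\begin{proof}
  Every such block occurs along the orbit, and it determines
  $Y_0(\beta)$ up to $O(\beta^{-n})$. It is itself determined by $s_0$
  and the itineraries. So it is enough to count the itineraries of
  length $n$ that start in an interval of length $\beta^{-n}$. Given
  $m$, all sufficiently short intervals meet at most three cylinders
  of length $m$. The images of our interval remain that short up to
  time $n - O_m(1)$. Hence there are $O_m (3^{n/m})$ itineraries, and
  $m$ is arbitrary.
\end{proof}

\subsection{Exceptional parameters}

Consider the $d \times d$ matrices whose entries are polynomials in
$1/z$ of degree at most $n$, with integer coefficients bounded by $B$.
Let $\mathcal{D}_n (B,k)$ be the set of those of their determinants in
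which the coefficient of $z^{-k}$ is non-zero.

\begin{lemma} \label{lem:exceptional}
  There is a set $\mathcal{E} \subset K$ of Hausdorff dimension zero
  such that every $\beta \in K \setminus \mathcal{E}$ is
  transcendental and has the following properties.
  \begin{enumerate}
  \item[(i)] There is a $\kappa > 0$ such that in every component, the
    probability that $\rho_0$ lies in a given interval of length
    $\varepsilon$ is $O(\varepsilon^\kappa)$.
  \item[(ii)] For all $B$ and $k$, there is a $C$ such that
    $|Q(\beta)| \geq e^{-Cn}$ for all large $n$ and all $Q \in
    \mathcal{D}_n (B,k)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Consider the inequality
  \[
  \Bigl| n \log \beta + \sum_{i \in \mathcal{A}} k_i \log |r_i| \Bigr|
  < (2n)^{-C}, \qquad n \geq 1, \ k_i \geq 0.
  \]
  For each $n$, it defines $O(n^{\# \mathcal{A}})$ parameter intervals
  of length $O(n^{-C})$. Hence the parameters for which it has a
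  solution for every $C$ form a set of dimension zero. For any other
  $\beta$, there is by \eqref{eq:rho} a $C$ such that $\log |\rho_0|,
  \ldots, \log |\rho_n|$ are always $(2n)^{-C}$-separated. By
  stationarity, $\log |\rho_0|$ lies in a given interval shorter than
  $(2n)^{-C}$ with probability at most $1/(n+1)$.

  (ii) The family $\bigcup_n \mathcal{D}_n (B,k)$ is locally bounded
  in $|z| > 1$. None of its limit functions vanishes identically,
  since the coefficient of $z^{-k}$ is a non-zero integer. By
  compactness, there are $p$ and $c > 0$ such that each member $Q$ has
  at most $p$ zeros $z_i$ in a fixed complex neighbourhood of $K$, and
  $|Q(\beta)| \geq c \prod_i |\beta - z_i|$ on $K$. The parameters
  with $|Q(\beta)| < e^{-Cn}$ for some $Q \in \mathcal{D}_n (B,k)$ are
  therefore covered by $p (2B+1)^{d^2 (n+1)}$ intervals of length
  $O(e^{-Cn/p})$. Those for which this happens infinitely often form a
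  set of dimension $O(1/C)$. Now let $C \to \infty$.
\end{proof}

\subsection{The predictable part of the orbits} \label{ssec:jets}

Let $\beta$ be free and transcendental. The sets
\[
\{\, P \in \Q(z)^d : P \cdot F \text{ vanishes to order at least } k
\text{ at } \beta \,\}, \qquad k \geq 1,
\]
are decreasing $\Q(z)$-subspaces. The first is $\Q(z)^d$, and their
intersection is zero. Fix a basis $P_1, \ldots, P_d \in \Z[z]^d$ of
$\Q(z)^d$ which contains a basis of each of them, and let $m_i \geq 1$
be the order of $P_i \cdot F$ at $\beta$. Put
\[
E = \bigoplus_{i=1}^d \R[z] / (z - \beta)^{m_i},
\]
and let $M \colon E \to E$ be multiplication by $z$. Its only
eigenvalue is $\beta$. Taking Taylor expansions at $\beta$, we define
\[
\Phi (Y) = (P_i \cdot Y)_{i=1}^d \in E, \qquad v = \bigl( (P_i \cdot
F)' \bigr)_{i=1}^d \in E,
\]
where $Y$ is any $\R^d$-valued function that is analytic at $\beta$.
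Then $Mv = \beta v$. Since the $P_i(\beta)$ form a basis of $\R^d$,
there is a linear map $\ev \colon E \to \R^d$ with $\ev \Phi (Y) =
Y(\beta)$.

The simplest case is that all $m_i = 1$. Then $\ev$ identifies $E$
with $\R^d$, and $v$ with the direction $F'(\beta)$ in which the
points move when the parameter changes. The higher derivatives are
there to make the following lemma true in all cases.

\begin{lemma} \label{lem:irrational}
  For every non-zero $P \in \Z[z]^d$, there is a linear map $\lambda$
  on $E$ such that $\lambda (v) \neq 0$, while $\lambda (\Phi (Y)) =
  0$ whenever $P \cdot Y$ vanishes identically.
\end{lemma}

\begin{proof}
  Write $P = \sum_i c_i P_i$ with $c_i \in \Q(z)$, and let $m$ be the
  order of $P \cdot F$ at $\beta$. By the choice of basis, $c_i = 0$
  unless $m_i \geq m$. Hence $\lambda (y) = \sum_i c_i y_i \bmod
  (z-\beta)^m$ is well defined. Modulo $(z - \beta)^m$, we have
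  $\lambda (\Phi(Y)) = P \cdot Y$ and $\lambda (v) = (P \cdot F)' \neq
  0$.
\end{proof}

We now put
\begin{equation} \label{eq:Z}
  g_n = \Phi (e_n z^{-1}) - \rho_n \phi_{w_n} (0) v, \qquad Z_n =
  \sum_{j=0}^\infty M^{-j} g_{n+j} = \Phi (Y_n) - t_n v.
\end{equation}
Although $Z_n$ is defined by the future, it can be predicted from the
past. The polynomial
\[
p_n (z) = z^n X(z) - \sum_{j=0}^{n-1} e_j z^{n-1-j} = z^n F(z) + Y_n
(z)
\]
and the number $b_n$ depend only on $\eta_{[0,n)}$. Identify $E$ with
$\R^{m_1 + \cdots + m_d}$ by taking derivatives at $\beta$. Let $\hat
Z_n$ be the vector of the derivatives $(P_i \cdot p_n)^{(k)} (b_n)$,
$0 \leq k < m_i$, and let $\hat\rho_n = b_n^n r_{W_n}$.

\begin{lemma} \label{lem:predictable}
  We have $\hat Z_n - Z_n \to 0$ and $\hat\rho_n - \rho_n \to 0$ as $n
  \to \infty$.
\end{lemma}

\begin{proof}
  We have $b_n = \beta - \beta^{-n} t_n$ with $t_n$ bounded, which
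  gives the second claim. It also shows that the $k$th derivative of
  $z^n P_i \cdot F$ at $b_n$ is $o(1)$ if $k < m_i - 1$, and is $- t_n
  (P_i \cdot F)^{(m_i)} (\beta) + o(1)$ if $k = m_i - 1$. The
  functions $P_i \cdot Y_n$ are uniformly bounded in a complex
  neighbourhood of $\beta$, so their derivatives at $b_n$ and at
  $\beta$ differ by $o(1)$.
\end{proof}

\section{A covering estimate}

We write $H$ for Shannon entropy and $I$ for mutual information. Let
$\sP_n$ be the $\sigma$-algebra generated by $\omega_j$, $j < n$. Note
that $\rho_n$ is $\sP_n$-measurable. For a limit process or a
component $\PP$, put
\[
h (\PP) = H (\eta_0 \mid \sP_0), \qquad f (\PP) = H (\eta_0 \mid
\sP_0, Z_0).
\]
Invariant sets belong to $\sP_0$ modulo null sets. Hence the value of
$f$ at a limit process is the average of its values at the components.

\begin{proposition} \label{pro:covering}
  Let $\gamma > 0$. The free transcendental $\beta \in K$ that have a
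  limit process with $f(\PP) < \gamma \log \beta$ form a set of
  Hausdorff dimension at most $\gamma$.
\end{proposition}

\begin{proof}
  There are countably many choices for the $P_i$, the $m_i$ and the
  finite alphabet of the $\eta_n$, so we may fix them. By martingale
  convergence and approximation, $f(\PP) < \gamma \log \beta$ implies
  that
  \[
  \int - \log q (\eta_0 \mid \eta_{[-k,0)}, \rho_0, Z_0) \, \mathrm{d}
  \PP < \gamma \log \beta
  \]
  for some $k$ and some strictly positive probability vector
  $q(\,\cdot \mid \cdot\,)$ that depends continuously on its
  arguments. We can take $q$ from a fixed countable family, so we may
  fix $k$ and $q$ as well.

  For a word $\eta_{[0,N)}$, put
  \[
  \mathsf{q} (\eta_{[0,N)}) = \prod_{n=k}^{N-1} q (\eta_n \mid
  \eta_{[n-k,n)}, \hat\rho_n, \hat Z_n).
  \]
  Since $\hat\rho_n$ and $\hat Z_n$ depend only on $\eta_{[0,n)}$, the
  sum of $\mathsf{q}$ over the words of length $N$ is bounded
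  independently of $N$. By Lemma~\ref{lem:predictable}, each parameter
  under consideration satisfies $\mathsf{q} (\eta_{[0,N)}) \geq
  \beta^{-\gamma N}$ for infinitely many $N$. For such $N$, it lies in
  the set $\phi_{W_N} (K)$, which is determined by the word, and
  \[
  (\operatorname{diam} \phi_{W_N} (K))^{\gamma + \varepsilon} \leq
  (\operatorname{diam} K)^{\gamma+\varepsilon} \, \mathsf{q}
  (\eta_{[0,N)}) \, (\min K)^{-\varepsilon N}.
  \]
  For every $\varepsilon > 0$, the right-hand side is summable over
  all words of all lengths.
\end{proof}

\section{Overlaps and translation invariance}

In this section, $\PP$ is a fixed component and $h = h(\PP)$. By
\eqref{eq:rho}, the chain rule and martingale convergence,
\begin{equation} \label{eq:rate}
  H(\eta_{[0,n)} \mid \rho_0) = \sum_{j=0}^{n-1} H (\eta_0 \mid
  \omega_{[-j,0)}, \rho_0) = nh + o(n).
\end{equation}
The ratio $\rho_n / \rho_0$ takes only $n^{O(1)}$ values. Hence, for
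every integer $C \geq 2$,
\begin{equation} \label{eq:information}
  I (\sP_n ; \omega_{[n,Cn)} \mid \sP_0) \leq O(\log n) +
  H(\eta_{[n,Cn)} \mid \rho_n) - (C-1) n h = o(n).
\end{equation}

We shall need to pass to quotients of $E$. In this section we
therefore let $E$ be any non-zero finite-dimensional real vector
space, $M$ any linear map whose only complex eigenvalue is $\beta$,
and $g_n = g(\omega_n) \in E$, with $g$ bounded and measurable. Put
\[
Z_n = \sum_{j=0}^\infty M^{-j} g_{n+j}, \qquad U_n = \sum_{j=0}^{n-1}
M^{-j} g_j,
\]
so that $Z_0 = U_n + M^{-n} Z_n$. We choose a Euclidean norm with
$\theta := \|M^{-1}\| < 1$, and write $\lfloor y \rfloor$ for the
integer part of $y$ in orthonormal coordinates. For an $M$-invariant
subspace $V$, let $\pi_V \colon E \to E/V$ be the projection, and put
\[
f_V = H (\eta_0 \mid \sP_0, \pi_V Z_0), \qquad f = f_{\{0\}}.
\]
Given $\sP_j$, the vectors $\pi_V Z_0$ and $\pi_V Z_j$ determine each
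other, so
\begin{equation} \label{eq:fibre}
  H (\eta_{[0,n)} \mid \sP_0, \pi_V Z_0) = n f_V.
\end{equation}

\begin{proposition} \label{pro:drift}
  At least one of the following holds.
  \begin{enumerate}
  \item[(a)] For every integer $C \geq 2$, we have $H (\lfloor M^{Cn}
    U_n \rfloor \mid \sP_0, Z_0) = o(n)$.
  \item[(b)] There is an $M$-invariant subspace $V \neq \{0\}$ with
    $f_V \geq f + \dim V \log \beta$.
  \end{enumerate}
\end{proposition}

\subsection{Gaussian smoothing}

Let $G$ be a standard Gaussian vector in $E$. For $A \geq 1$, let
$N_A$ be a centred Gaussian vector such that $G + N_A$ has the law of
$M^A G$. Its covariance is at least $\theta^{-2A} - 1$ times the
identity. All Gaussian vectors that we introduce are independent of
each other and of the process. We write $\mathsf{h}$ for differential
entropy. For a bounded random vector $\Theta$, put
\[
S_k (\Theta \mid \sF) = I (\Theta; M^k \Theta + G \mid \sF) =
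\mathsf{h} (M^k \Theta + G \mid \sF) - \mathsf{h} (G).
\]
We use three standard facts. First,
\begin{equation} \label{eq:cells}
  S_k (\Theta \mid \sF) = H (\lfloor M^k \Theta \rfloor \mid \sF) +
  O(1).
\end{equation}
Second, by a change of variables,
\begin{equation} \label{eq:increment}
  S_k (\Theta \mid \sF) - S_{k-A} (\Theta \mid \sF) = A \log \det M -
  I (N_A ; M^k \Theta + G + N_A \mid \sF).
\end{equation}
Hence this increment is at most $A \log \det M$, and it decreases when
$\sF$ is enlarged. Third, if $N$ is Gaussian with covariance $\Sigma$
and $\Theta_0$ is $\sF$-measurable, then
\begin{equation} \label{eq:capacity}
  I (\Theta; \Theta + N \mid \sF) \leq \tfrac12 \|\Sigma^{-1}\| \, \EE
  |\Theta - \Theta_0|^2.
\end{equation}

By stationarity, $S_{k-1} (Z_0 \mid \sP_0) = S_k (Z_0 \mid \sP_1)$.
Therefore
\[
\delta_k := S_k (Z_0 \mid \sP_0) - S_{k-1} (Z_0 \mid \sP_0) = I
(\eta_0 ; Z_0 + M^{-k} G \mid \sP_0).
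\]
By the data processing inequality and the lower semicontinuity of
mutual information,
\begin{equation} \label{eq:LY}
  \delta_k \nearrow \delta := I (\eta_0 ; Z_0 \mid \sP_0) = h - f.
\end{equation}
This is a form of the projection entropy formula of Feng and Hu
\cite{FengHu}.

Let $\varphi_l$ be the conditional density of $M^l Z_{-l} + G$ given
$\sP_{-l}$, and put
\[
D_l (y) = \| \varphi_l (\cdot - y) - \varphi_l \|_{L^1}, \qquad y \in
E.
\]
The difference $M^{l+1} Z_{-l-1} - M^l Z_{-l}$ is
$\sP_{-l}$-measurable. So $\varphi_{l+1}$ is a conditional average of
translates of $\varphi_l$, and $D_{l+1} (y) \leq \EE (D_l (y) \mid
\sP_{-l-1})$. Thus $D_l(y)$ is a bounded reversed submartingale. The
functions $D_l$ are uniformly Lipschitz, so almost surely they
converge locally uniformly to a function $D$. The set
\[
\Gamma = \{\, y \in E : D(y) = 0 \,\}
\]
is a random closed subgroup of $E$. Proposition~\ref{pro:drift}
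follows from the next two lemmata.

\subsection{From overlaps to invariance}

\begin{lemma} \label{lem:period}
  If \textup{(a)} fails, then $\Gamma \neq \{0\}$ with positive
  probability.
\end{lemma}

\begin{proof}
  Each of $Z_0$ and $\lfloor M^{Cn} U_n \rfloor$ determines $\lfloor
  M^n U_n \rfloor$ up to $O(1)$ choices. By \eqref{eq:cells} and
  \eqref{eq:information}, there are therefore $C$, $\varepsilon > 0$
  and infinitely many $n$ such that
  \[
  S_{Cn} (U_n \mid \sO) - S_n (U_n \mid \sO) \geq \varepsilon n,
  \]
  where $\sO$ is generated by $\sP_0$ and $\omega_{[n,Cn)}$. Each
  single increment is at most $\log \det M$. So there is a $c > 0$,
  and there are pairs $(n,k)$ with $k < Cn$ and $k - n$ arbitrarily
  large, such that
  \begin{equation} \label{eq:scale}
    S_{k+1} (U_n \mid \sO) - S_k (U_n \mid \sO) \geq c.
  \end{equation}

  We shall choose first $A$ large, then $l$ large, and then such a
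  pair with $k - n$ large. Put $m = k - l$, $U = M^k U_n$ and $\tilde
  Z = M^l Z_m$. Then $M^k Z_0 - U - \tilde Z$ is a function of
  $\omega_{[n,m)}$. Let $G^*$ be a further standard Gaussian vector.
  Let $\sC$ be generated by $\sP_0$, $\omega_{[n,m)}$ and $U + G^*$,
  and let $\sD \supset \sC$ be generated by $\sP_m$ and $G^*$. The
  density of $\tilde Z + G$ given $\sD$ is $\varphi = \varphi_l \circ
  \sigma^m$. Let $(U', \varphi')$ be a copy of $(U, \varphi)$ that is
  conditionally independent of it given $\sC$.

  We first show that $U - U'$ is often of unit size. By
  \eqref{eq:scale} and \eqref{eq:capacity},
  \[
  c \leq I (U ; MU + G \mid \sO, U + G^*) \leq \tfrac12 \|M\|^2 \, \EE
  |U - \EE (U \mid \sC)|^2 = \tfrac14 \|M\|^2 \, \EE |U - U'|^2.
  \]
  Since $U + G^*$ is $\sC$-measurable, we also have $\EE |U - U'|^4
  \leq 16 \, \EE |G^*|^4$. Hence there is a $p > 0$, independent of
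  $A$, $l$, $n$ and $k$, such that
  \begin{equation} \label{eq:unitsize}
    \PP (p \leq |U - U'| \leq 1/p) \geq p.
  \end{equation}

  Next we show that
  \[
  \iota_1 = I (\sD ; \tilde Z + G \mid \sC) \qquad \text{and} \qquad
  \iota_2 = I (\sD ; U + \tilde Z + G \mid \sC)
  \]
  are both small. We have
  \[
  \iota_1 \leq \mathsf{h} (\tilde Z + G \mid \omega_{[n,m)}) -
  \mathsf{h} (\tilde Z + G \mid \sP_m).
  \]
  For fixed $l$, this tends to zero as $k - n \to \infty$, by
  stationarity and martingale convergence.

  To estimate $\iota_2$, consider the increment $S_0 - S_{-A}$ of $U +
  \tilde Z$. Given $\sC$, it equals that of $M^k Z_0$. Since $\sC
  \supset \sP_0$, it is at most $A \delta$ by \eqref{eq:increment} and
  \eqref{eq:LY}. Given $\sD$, it equals $\delta_{l-A+1} + \cdots +
  \delta_l \geq A \delta_{l-A}$. Subtracting, we get
  \[
  \iota_2 \leq A (\delta - \delta_{l-A}) + I (\sD ; U + \tilde Z + G +
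  N_A \mid \sC).
  \]
  The last term is at most
  \[
  I (\sD ; \tilde Z + G, \, U + N_A \mid \sC) = \iota_1 + I (U ; U +
  N_A \mid \sC, \tilde Z + G) \leq \iota_1 + O(\theta^{2A}),
  \]
  by \eqref{eq:capacity} with $\Theta_0 = U + G^*$. With our order of
  choices, $\iota_1$ and $\iota_2$ are thus as small as we wish.

  Pinsker's inequality now gives
  \[
  \EE \| \varphi - \varphi' \|_{L^1} \leq 2 \sqrt{2 \iota_1}, \qquad
  \EE \| \varphi (\cdot - U) - \varphi' (\cdot - U') \|_{L^1} \leq 2
  \sqrt{2 \iota_2}.
  \]
  Hence $\EE \| \varphi (\cdot - U) - \varphi (\cdot - U') \|_{L^1}$
  is small. By \eqref{eq:unitsize} and stationarity, for every
  $\varepsilon' > 0$ and all large $l$,
  \[
  \PP \Bigl( \min_{p \leq |y| \leq 1/p} D_l (y) \leq \varepsilon'
  \Bigr) \geq \frac{p}{2}.
  \]
  Let $l \to \infty$ and then $\varepsilon' \to 0$.
\end{proof}

\begin{lemma} \label{lem:subspace}
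  If\/ $\Gamma \neq \{0\}$ with positive probability, then
  \textup{(b)} holds.
\end{lemma}

\begin{proof}
  The image under $M$ of the law with density $\varphi_l \circ
  \sigma^{-1}$ is the convolution of $\varphi_{l+1}$ with the law of
  $N_1$. Hence $D_l (M^{-1} y) \circ \sigma^{-1} \leq D_{l+1} (y)$,
  and
  \[
  \Gamma \circ \sigma^{-1} \supset M^{-1} \Gamma.
  \]
  The infimum $\ell$ of the norms of the non-zero elements of $\Gamma$
  therefore satisfies $\ell \circ \sigma^{-1} \leq \theta \ell$. By
  stationarity, $\ell \in \{0,\infty\}$, and by ergodicity, $\ell = 0$
  almost surely. So the identity component $V$ of $\Gamma$ is a
  non-zero subspace. In the same way, its dimension is constant, and
  $V \circ \sigma^{-j} = M^{-j} V$. Since $M/\beta$ is unipotent,
  $M^{-j} V$ converges in the Grassmannian. A convergent stationary
  sequence is constant. Hence $V$ is $M$-invariant, and by ergodicity
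  it is not random. In particular, $\EE D_l (y) \to 0$ for all $y \in
  V$.

  Identify $E/V$ with $V^\perp$, write $\pi = \pi_V$, and use
  coordinates adapted to $V \oplus V^\perp$. Fix $A$, and put $R =
  \lceil \beta^A \rceil$ and $\Theta = M^l Z_{-l} + G$, where $l > A$.
  The norms of $M^A / R$ and of its inverse are $e^{o(A)}$. By
  \eqref{eq:cells} and \eqref{eq:LY}, we have, uniformly in $l$,
  \begin{align*}
    A \delta + o(A) &\geq H (\lfloor \Theta \rfloor \mid \lfloor
    \Theta / R \rfloor, \sP_{-l}) \\ &= H (\lfloor \pi \Theta \rfloor
    \mid \lfloor \Theta / R \rfloor, \sP_{-l}) + H (\lfloor \Theta
    \rfloor \mid \lfloor \pi \Theta \rfloor, \lfloor \Theta / R
    \rfloor, \sP_{-l}).
  \end{align*}
  The last term is the entropy of a choice among $R^{\dim V}$ unit
  cubes that are translates of each other along $V$. Since $\EE D_l
  (y) \to 0$ on $V$, the choice becomes uniform as $l \to \infty$, and
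  the term tends to $\dim V \log R$. The other term is at least
  \[
  H (\lfloor \pi \Theta \rfloor \mid \sP_{-A}) - H (\lfloor \Theta / R
  \rfloor \mid \sP_{-A}) = S_A (\pi Z_0 \mid \sP_0) + o(A),
  \]
  because, given $\sP_{-A}$, the vector $\Theta$ is a translate of
  $M^A Z_{-A} + G$. By \eqref{eq:LY} applied in $E/V$, this is $A (h -
  f_V) + o(A)$. Dividing by $A$ and letting $A \to \infty$, we obtain
  $h - f \geq h - f_V + \dim V \log \beta$.
\end{proof}

\section{The entropy estimate}

We return to the data $E$, $M$ and $g_n$ of Section~\ref{ssec:jets}.
The following proposition says that if anything at all is
unpredictable, then there is enough further entropy for $d$
independent typical orbits.

\begin{proposition} \label{pro:rigidity}
  Let $\beta \in K \setminus \mathcal{E}$ be free, and let $\PP$ be a
  component with $f(\PP) > 0$. Then
  \[
  h (\PP) \geq f(\PP) + d \log \beta.
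  \]
\end{proposition}

We need a slight extension of Cantor's theorem \cite{Cantor}.

\begin{lemma} \label{lem:cantor}
  Let $R \in \Q[[x]]$ be a quotient of two power series with integer
  coefficients, and also a quotient of two bounded analytic functions
  on the unit disc. Then $R \in \Q(x)$.
\end{lemma}

\begin{proof}
  Write $R = \sum R_j x^j = A/B = p/q$, where $A, B \in \Z[[x]]$,
  $B(0) \neq 0$, and $p$, $q$ are bounded with $q(0) = 1$. Let $H_N$
  be the leading $N \times N$ minor of the matrix of coefficients of
  \[
  \frac{R(x) - R(y)}{x - y} = \sum_{i,j \geq 0} R_{i+j+1} x^i y^j.
  \]
  Multiplying this series by $B(x) B(y)$ multiplies the minor by
  $B(0)^{2N}$, and makes all coefficients integers. So $B(0)^{2N} H_N
  \in \Z$. Multiplying instead by $q(x) q(y)$ does not change the
  minor, and gives
  \[
  q(y) \frac{p(x) - p(y)}{x-y} - p(y) \frac{q(x) - q(y)}{x-y}.
  \]
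  The $i$th row of the new matrix has $\ell^2$-norm at most
  \[
  \|q\|_\infty \Bigl( \sum_{j > i} |p_j|^2 \Bigr)^{1/2} + \|p\|_\infty
  \Bigl( \sum_{j > i} |q_j|^2 \Bigr)^{1/2},
  \]
  which tends to zero. By Hadamard's inequality, $|H_N|^{1/N} \to 0$.
  Hence $H_N = 0$ for all large $N$, and $R$ is rational by
  Kronecker's criterion.
\end{proof}

To prove Proposition~\ref{pro:rigidity}, let $V$ be an $M$-invariant
subspace of $E$ of maximal dimension such that
\begin{equation} \label{eq:maximal}
  f_V \geq f + \dim V \log \beta.
\end{equation}
Since $h \geq f_V$, it is enough to show that $\dim V \geq d$. We
assume that $\dim V < d$ and derive a contradiction.

Write $\pi = \pi_V$, and let $\sF_j$ be generated by $\sP_j$ and $\pi
Z_j$. This is a stationary filtration, and $\sF_{j+1}$ is generated by
$\sF_j$ and $\eta_j$. We apply Proposition~\ref{pro:drift} in $E/V$.
Alternative (b) is excluded by the maximality of $V$. Hence, for every
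integer $C \geq 2$,
\begin{equation} \label{eq:noexcess}
  H (\Xi_n \mid \sF_0) = o(n), \qquad \text{where } \Xi_n = \lfloor
  M^{Cn} \pi U_n \rfloor.
\end{equation}
By \eqref{eq:rho} and \eqref{eq:Z},
\begin{equation} \label{eq:U}
  U_n = \Phi \Bigl( \sum_{j=0}^{n-1} e_j z^{-j-1} \Bigr) - \rho_0
  \phi_{W_n} (0) v.
\end{equation}

\begin{lemma} \label{lem:vinV}
  We have $v \in V$.
\end{lemma}

\begin{proof}
  Suppose that $\pi v \neq 0$. Take two blocks $\eta_{[0,n)}$ and
  $\eta'_{[0,n)}$ with $|\phi_{W_n} (0) - \phi_{W_n'} (0)| \geq
  \beta^{-n}$. By \eqref{eq:U}, they give the same $\Xi_n$ only if
  $\rho_0$ lies in a certain interval of length $O(\beta^n
  \theta^{Cn})$. There are $e^{O(n)}$ pairs of blocks. If $C$ is
  large, then by Lemma~\ref{lem:exceptional}(i), $\rho_0$ avoids all
  these intervals with probability tending to one.

  In that case, $\rho_0$ and $\Xi_n$ determine $\phi_{W_n} (0)$, and
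  hence $t_0$, up to $O(\beta^{-n})$. Since $\rho_0$ has no atoms,
  $W_j$ is almost surely the shortest prefix of $w_0 w_1 \cdots$ with
  $|\rho_0 r_{W_j}| \leq \beta^{-j}$. By the open set condition, there
  are therefore $O(1)$ possibilities for $w_{[0,n)}$. If $Z_0$ is
  known as well, then $Y_0 (\beta) = \ev (Z_0 + t_0 v)$ is known up to
  $O(\beta^{-n})$, and Lemma~\ref{lem:complexity} leaves $e^{o(n)}$
  possibilities for $a_{[0,n)}$. By \eqref{eq:fibre} and
  \eqref{eq:noexcess},
  \[
  n f \leq H (\Xi_n \mid \sF_0) + H (\eta_{[0,n)} \mid \sP_0, Z_0,
  \Xi_n) = o(n).
  \]
  This contradicts $f > 0$.
\end{proof}

Take two copies of the process that are conditionally independent
given $\sF_0$, and put $\Delta = Y_0 - Y_0'$. This is a random vector
of power series in $1/z$, with integer coefficients bounded by some
$B$. Let $\mathbb{K} = \R((1/z))$, and let $L \subset \mathbb{K}^d$ be
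the $\mathbb{K}$-span of the support of the law of $\Delta$.

\begin{lemma} \label{lem:proper}
  We have $L \neq \mathbb{K}^d$.
\end{lemma}

\begin{proof}
  Otherwise, the support contains $\Delta_1, \ldots, \Delta_d$ whose
  determinant has a non-zero coefficient at some $z^{-k}$. This
  coefficient depends only on the first $k$ coefficients of the
  $\Delta_i$.

  Fix $C$. By the chain rule and \eqref{eq:noexcess},
  \[
  \sum_{0 \leq i < \lfloor n/k \rfloor} I (\Xi_n ; \eta_{[ik, ik+k)}
  \mid \sF_{ik}) \leq H (\Xi_n \mid \sF_0) = o(n).
  \]
  So there are $j = j(n) \leq n - k$ with $I (\Xi_n ; \eta_{[j,j+k)}
  \mid \sF_j) \to 0$. Consider two copies of the process that are
  conditionally independent given $\sF_j$ and $\Xi_n$. By Pinsker's
  inequality and stationarity, the joint law of their blocks on $[j,
  j+k)$ converges to that of the blocks on $[0,k)$ of the copies that
  define $\Delta$. Hence, for all large $n$ and each $i$, there is an
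  outcome for which
  \[
  \tilde\Delta_i = \sum_{l=0}^{n-j-1} (e_{j+l} - e'_{j+l}) z^{-l-1}
  \]
  has the same first $k$ coefficients as $\Delta_i$.

  The two copies agree before time $j$, and have the same $\Xi_n$. As
  $\pi v = 0$, it follows from \eqref{eq:U} that $M^{Cn - j} \pi \Phi
  (\tilde\Delta_i)$ is bounded. So each $\tilde\Delta_i (\beta)$ is
  within $O(\theta^{(C-1)n})$ of the proper subspace $\ev (V)$ of
  $\R^d$. The determinant $Q$ of $\tilde\Delta_1, \ldots,
  \tilde\Delta_d$ thus belongs to $\mathcal{D}_n (B,k)$, and $Q(\beta)
  = O(\theta^{(C-1)n})$. Since $C$ is arbitrary, this contradicts
  Lemma~\ref{lem:exceptional}(ii).
\end{proof}

\begin{lemma} \label{lem:rational}
  The subspace $L$ is defined over $\Q(z)$.
\end{lemma}

\begin{proof}
  Taking expectations coefficient by coefficient, put
  \[
  \Delta^* = \EE (Y_0 \mid \sF_1) - \EE (Y_0 \mid \sF_0).
  \]
  Its $j$th coefficient has the same law as $\EE (e_0 \mid \sF_{1-j})
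  - \EE (e_0 \mid \sF_{-j})$. These martingale differences are
  orthogonal, so the coefficients of $\Delta^*$ are almost surely
  square summable. In other words, the entries of $\Delta^*$ belong to
  the Hardy space $H^2$ in the variable $x = 1/z$. Moreover,
  \[
  Y_0 - \EE (Y_0 \mid \sF_0) = \sum_{j=0}^\infty z^{-j} \Delta^* \circ
  \sigma^j,
  \]
  where each coefficient is a finite sum.

  A vector $Q \in \mathbb{K}^d$ annihilates $L$ if and only if $Q
  \cdot \Delta = 0$ almost surely, that is, if and only if $Q \cdot
  Y_0$ is $\sF_0$-measurable. By the two displayed formulas, this
  holds if and only if $Q \cdot \Delta^* = 0$ almost surely. It
  follows that $L$ has a basis with entries in $H^2$. By definition,
  it also has a basis with entries in $\Z[[x]]$.

  Divide the Pl\"ucker coordinates of $L$ by one of them that has
  minimal order in $x$. The results are power series which do not
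  depend on the basis. Every function in $H^2$ is a quotient of
  bounded analytic functions, so Lemma~\ref{lem:cantor} shows that
  they are all in $\Q(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:rigidity}]
  By Lemmata~\ref{lem:proper} and \ref{lem:rational}, there is a
  non-zero $P \in \Z[z]^d$ with $P \cdot \Delta = 0$ almost surely.
  Let $\lambda$ be given by Lemma~\ref{lem:irrational}. The two copies
  have the same $\pi Z_0$, and $v \in V$. Hence
  \[
  \Phi (\Delta) \in V \cap \ker \lambda.
  \]
  This subspace does not contain $v$, so its dimension is at most
  $\dim V - 1$.

  Consequently, given $\sF_0$, the bounded vector $Y_0 (\beta)$ lies
  in an affine subspace of dimension at most $\dim V - 1$. By
  Lemma~\ref{lem:complexity}, the block $a_{[0,n)}$ then takes at most
  $\beta^{(\dim V - 1) n} e^{o(n)}$ values. By the open set condition,
  $w_{[0,n)}$ takes $O(\beta^n)$ values when $\rho_0$ is given. Now
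  \eqref{eq:fibre} yields $f_V \leq \dim V \log \beta$, which
  contradicts \eqref{eq:maximal} since $f > 0$.
\end{proof}

\section{Proofs of the theorems}

Let $\beta \in K \setminus \mathcal{E}$ be free, and let $\PP$ be a
component. Let $h_a$ be the entropy of the process $(a_n)$, and put
$h_w = \limsup \frac1n H (w_{[0,n)} \mid \rho_0)$. By \eqref{eq:rate},
we have $h \leq h_w + h_a$. Proposition~\ref{pro:rigidity} therefore
gives
\begin{equation} \label{eq:main}
  f(\PP) \leq \max \{ 0, \, h_w + h_a - d \log \beta \}.
\end{equation}

By the Shannon--McMillan--Breiman theorem and
Lemma~\ref{lem:complexity}, after we discard an event of arbitrarily
small probability, $\xi_0$ lies in a given cube of side $\beta^{-n}$
with probability at most $e^{-n h_a + o(n)}$. Hence
\begin{equation} \label{eq:mass}
  \PP (\xi_0 \in \Lambda) = 0 \quad \text{whenever} \quad \dimH
  \Lambda < h_a / \log \beta.
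\end{equation}
The same is true for each coordinate separately. In particular, each
coordinate of $(a_n)$ has entropy at most $\log \beta$, and $h_a \leq
d \log \beta$.

\begin{proof}[Proof of Theorem~\ref{the:dimension}]
  Let $\beta \notin \mathcal{E}$ belong to one of the sets in the
  theorem. Since $\xi_0 \in O(\beta)$ almost surely, \eqref{eq:mass}
  shows that $h_a / \log \beta$ is at most $\dimH O(\beta)$. Applied
  to each coordinate, it shows that $h_a / \log \beta$ is also at most
  $\sum_i \dimH O_i (\beta)$. In either case, $h_a \leq (d - u) \log
  \beta$.

  By the open set condition, $h_w \leq \dimH K \log \beta$. So
  \eqref{eq:main} gives $f \leq \max \{0, \dimH K - u\} \log \beta$
  for the components, and hence for every limit process. We conclude
  by Proposition~\ref{pro:covering}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:typical}]
  Let the coding of $\beta$ be chosen according to $\tilde\nu$. Almost
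  surely, it is generic for $\tilde\nu$, and $\beta \notin
  \mathcal{E}$. By Proposition~\ref{pro:covering}, for almost every
  free $\beta$, we also have
  \begin{equation} \label{eq:lower}
    f \geq \dim \nu \log \beta \qquad \text{for all limit processes of
    } \beta.
  \end{equation}
  Fix such a $\beta$ and a limit process.

  The words $w_n$ and the runs of empty words have bounded lengths.
  Since the coding is generic, the law of the sequence $w_0 w_1 \cdots
  \in \mathcal{A}^\mathbb{N}$ in the limit process is at most a
  constant times $\tilde\nu$. The Shannon--McMillan--Breiman theorem
  and Birkhoff's theorem for $\tilde\nu$ then give $- \frac1n \log
  \tilde\nu [W_n] \to \dim \nu \log \beta$ almost surely. Hence $h_w
  \leq \dim \nu \log \beta$ for almost every component. As $\dim \nu >
  0$, a comparison of \eqref{eq:main} and \eqref{eq:lower} forces
  \[
  h_a = d \log \beta \qquad \text{for almost every component.}
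  \]

  It remains to show that $\xi_0$ has the law $\mu_\beta \times \cdots
  \times \mu_\beta$ in such a component. Each coordinate of $(a_n)$
  has entropy $\log \beta$. By \eqref{eq:mass}, the coordinates of
  $\xi_0$ have no atoms, and so they avoid the endpoints of the
  branches. Therefore $\xi_1$ is almost surely obtained by applying
  $T_\beta$ to each coordinate of $\xi_0$, and $a_{[0,n)}$ is
  determined by $s_0$ and the itineraries of these coordinates. The
  law of each coordinate is thus $T_\beta$-invariant with entropy
  $\log \beta$, so it is $\mu_\beta$. Moreover, the $d$ itinerary
  processes have joint entropy $d \log \beta$.

  Let $(A_n)$ be one of the itinerary processes, and let $\mathscr{B}$
  be the $\sigma$-algebra generated by the others. Since the entropies
  add, Pinsker's formula gives
  \[
  H (A_0 \mid A_{(-\infty,0)}, \mathscr{B}) = H (A_0 \mid
  A_{(-\infty,0)}).
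  \]
  So, for every $n$, the whole process $A$ is conditionally
  independent of $\mathscr{B}$ given $A_{(-\infty,-n)}$. The natural
  extension of an exact system is a K-system, so these
  $\sigma$-algebras decrease to the trivial one. Hence $A$ is
  independent of $\mathscr{B}$.

  We have shown that $\xi_0$ has the law $\mu_\beta \times \cdots
  \times \mu_\beta$ in every limit process of $\beta$, which is the
  assertion of the theorem.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:beta} and
  \ref{cor:targets}} \label{sec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:beta}]
  By the proof of Theorem~\ref{the:typical}, it is enough to show that
  $\nu$-almost every $\beta$ is free. Let $e^{(i)}$ be the sequence of
  digits of $x_i$. If $\sum_i Q_i F_i = 0$ with $Q_i \in \Z[z]$, then
  the coefficients of the negative powers of $z$ give
  \begin{equation} \label{eq:relation}
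    \sum_{i=1}^d Q_i (\sigma) e^{(i)} = 0.
  \end{equation}
  For $d = 1$ every parameter is free, so we may assume that each
  $x_i$ is typical for $\mu_\beta$.

  Let $d = 2$, and suppose that there is a relation with $Q_1$ and
  $Q_2$ non-zero and coprime in $\Z[z]$. The word $0^l 1 0^l$ has
  positive Parry measure, so it occurs in $e^{(1)}$ for every $l$.
  Passing to a limit, we find a bounded two-sided integer sequence $c$
  with $Q_2 (\sigma) c = - Q_1 (\sigma) \mathbf{1}_{\{0\}}$. Far from
  the origin, $c$ satisfies a linear recurrence, so it is periodic
  near both ends. Hence $(\sigma^m - 1) c$ has finite support for some
  $m \geq 1$. It follows that $Q_2$ divides $z^k (z^m - 1) Q_1$ in
  $\Z[z]$ for some $k$, and so the leading coefficient of $Q_2$ is
  $\pm 1$. By symmetry, the same holds for $Q_1$. Since $F_i (z) \to
  x_i > 0$ as $z \to \infty$, we get $x_1 = x_2$, a contradiction.
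  This proves the corollary for $d = 2$.

  For general $d$, we now know that for almost every $\beta$, the
  digit sequences are pairwise independent in any limit process. If
  \eqref{eq:relation} holds, then each of its terms has variance zero.
  If $Q_i \neq 0$, the digits of $x_i$ therefore have zero entropy in
  the limit process. This is impossible, since $x_i$ is typical.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:targets}]
  The set defined by the first inequality alone has dimension
  $1/(1+\alpha)$ by \cite[Corollary~3]{AspenbergPersson}, so we need
  only the lower bound. We use the mass transference principle
  \cite{BeresnevichVelani}: if $R_j \to 0$, $0 < \gamma < 1$, and
  $\limsup B(c_j, R_j^\gamma)$ has full Lebesgue measure in an
  interval, then $\limsup B(c_j, R_j)$ meets that interval in a set of
  dimension at least $\gamma$.

  The function $\beta \mapsto T_\beta^n (x_i)$ is right-continuous,
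  and vanishes at each of its discontinuities. Its derivative is
  $\sum_{j<n} \beta^{n-1-j} T_\beta^j (x_i)$, which lies between
  $C^{-1} \beta^n$ and $C \beta^n$ in a neighbourhood of $[\beta_0,
  \beta_1]$. Let $\delta > 0$ be small. By Corollary~\ref{cor:beta},
  for Lebesgue almost every $\beta$ there are infinitely many $n$ with
  \[
  y_i + \delta < T_\beta^n (x_i) < y_i + 2 \delta, \qquad i = 1,
  \ldots, d.
  \]
  For a large such $n$, decrease the parameter through an interval of
  length $6 C \delta \beta^{-n}$. Each of the $d$ functions decreases
  by at most $6 C^2 \delta$. It therefore meets no discontinuity, and
  stays within $\varepsilon$ of $y_i$. The first function decreases by
  at least $3 \delta$, so it takes the value $y_1$ at some parameter
  $\beta'$, and passes it by at least $\delta$.

  For large $n$, all parameters within $R = (2C)^{-1}
  (\beta')^{-(1+\alpha) n}$ of $\beta'$ then satisfy the inequalities
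  of the corollary. If $\delta$ is small enough, we also have $|\beta
  - \beta'| < R^{1/(1+\alpha)}$. For each $n$ there are only finitely
  many possible $\beta'$, so the mass transference principle applies
  with $\gamma = 1/(1+\alpha)$.
\end{proof}

\end{document}
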